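\documentclass[10pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\calC}{\mathcal C}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\hFal}{h_{\mathrm{Fal}}}
\newcommand{\defi}[1]{\textsf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{The exponent in Runge's theorem on integral points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11D41; Secondary 11G30, 11G50}

\begin{abstract}
Let $F\in\ZZ[X,Y]$ have coefficients of absolute value at most $H$ and define an absolutely irreducible curve of degree $d$ and genus $g$. If the points at infinity of this curve are not all conjugate, then Runge's theorem says that $F=0$ has finitely many integer solutions. We prove that these solutions have size $O_d(H^{9(2g+1)d^2})$. The exponent is at most $9d^4$, whereas the general bound of Walsh has an exponent of order $d^6$. For curves of bounded genus our exponent has the best possible order, since there are rational curves with solutions larger than $H^{(d-1)^2}$. We also give a uniform bound for $S$-integral points over number fields. The auxiliary function is found by prescribing its principal part at a single point.
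\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $K$ and an absolutely irreducible polynomial $F\in K[X,Y]$ that has degree $m\geq 1$ in $X$ and degree $n\geq 2$ in $Y$. Let $C$ be the smooth projective model of the plane curve $F=0$ and let $g$ be its genus. The coordinates define functions $x,y\in K(C)$, and the morphism
\[
x\colon C\to \PP^1_K
\]
has degree $n$. Let $S$ be a finite set of places of $K$ that includes the infinite ones, with ring of $S$-integers $\OO_{K,S}$. \defi{Runge's condition} for $(F,K,S)$ is the requirement that $\Gal(\Kbar/K)$ has more than $|S|$ orbits on the poles of $x$. It implies that $F=0$ has finitely many solutions in $\OO_{K,S}\times K$. This goes back to Runge \cite{Runge} for $\ZZ$; see \cite{Bombieri}, \cite[\S9.6]{BG} and \cite{Levin} for number fields.

Runge's proof is effective, and for $F\in\ZZ[X,Y]$ it bounds the integer solutions by a power of the largest absolute value $H$ of a coefficient. The quantitative problem is to find out how the exponent grows with the degree. Explicit bounds were worked out by Hilliker and Straus \cite{HS}. They were much improved by Walsh \cite{Walsh}, who proved that
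\begin{equation}\label{E:Walsh}
\max\{|x_0|,|y_0|\}< (2d_0)^{18d_0^7}\,H^{12d_0^6},\qquad d_0:=\max\{m,n\},
\end{equation}
for every solution $(x_0,y_0)\in\ZZ^2$. Habegger \cite{Habegger} later gave a different argument, for a class of such equations, which also has an exponent of sixth order in the degree. We know of no general improvement of (\ref{E:Walsh}).

Our main theorem is quadratic in the degree and linear in the genus. Here $h$ is the absolute logarithmic height, and $h(F)$ is the height of the point of projective space given by the coefficients of $F$.

\begin{thm}\label{T:main}
Suppose that Runge's condition holds for $(F,K,S)$. Then every $(x_0,y_0)\in \OO_{K,S}\times K$ with $F(x_0,y_0)=0$ satisfies
\[
h(x_0)\leq 8\,(2g+1)\,n^2\,\big(h(F)+3n+\log m\big).
\]
\end{thm}

A \defi{point at infinity} of $C$ is a pole of $x$ or of $y$.

\begin{cor}\label{C:Z}
Let $F\in\ZZ[X,Y]$ be absolutely irreducible of total degree $d\geq2$, with coefficients of absolute value at most $H$. Suppose that the points at infinity of $C$ are not all conjugate over $\QQ$.
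\begin{enumerate}
\item[(i)] Every $(x_0,y_0)\in\ZZ^2$ with $F(x_0,y_0)=0$ satisfies
\[
\max\{|x_0|,|y_0|\}\leq \big((2d)^{5d}H\big)^{9(2g+1)d^2}\leq (2d)^{45d^5}H^{9d^4}.
\]
\item[(ii)] For all integers $d\geq 2$ and $H\geq 1$, there is such an $F$ with $g=0$ that has an integer solution with $|y_0|>H^{(d-1)^2}$.
\end{enumerate}
\end{cor}

\begin{remark}
\begin{enumerate}
\item[(i)] Let $\theta(d,g)$ be the infimum of the $\theta$ for which the integer solutions are $O_{d,\theta}(H^\theta)$ for all $F$ as in Corollary~\ref{C:Z} of degree $d$ and genus at most $g$. The corollary gives
\[
(d-1)^2\leq\theta(d,g)\leq 9(2g+1)d^2.
\]
This determines the order of the exponent in Runge's theorem for curves of bounded genus. We do not determine it when the genus is unrestricted. In that case we show only that it lies between $(d-1)^2$ and $9d^4$.

\item[(ii)] We have $d_0\leq d\leq 2d_0$, so the two ways of measuring the degree give exponents of the same order.

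\item[(iii)] The bound of Theorem~\ref{T:main} involves neither $K$ nor $S$. Its factor $n^2$ is optimal up to a constant: the rational curve $X(Y-H)=Y^n$ satisfies Runge's condition over $\ZZ$ and contains the point $\big((1+H^{n-1})^n,\,H+H^n\big)$.

\item[(iv)] Little is lost by assuming absolute irreducibility. If $F$ is irreducible over $K$ but not over $\Kbar$, then all solutions in $K^2$ are singular points, and Lemma~\ref{L:singular} gives a better bound.
\end{enumerate}
\end{remark}

\subsection{Overview}

Consider a point $P\in C(K)$ with $x(P)\in\OO_{K,S}$. For each pole $c$ of $x$ and each place $v$, the Puiseux expansion of $y$ parametrizes a $v$-adic disc $D_{c,v}$ in $C$ with center $c$. Runge's condition provides a pole $c$ such that $P$ lies outside $D_{c,v}$ for every $v$. We look for a nonconstant function $\varphi$ whose only pole is $c$ and which is not too large outside these discs. The norm of $\varphi-\varphi(P)$ to the $x$-line is then a polynomial of controlled height that vanishes at $x(P)$.

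The usual construction writes $\varphi$ as a polynomial in $x$ and $y$ and cancels its unwanted poles. The resulting linear system is large even when the genus is small. We take the unknowns to be the $2g+1$ coefficients of the principal part of $\varphi$ at $c$. They are subject to only $g$ equations, one for each regular differential. The height of these equations is bounded in terms of the radii of the discs and the Faltings height of $C$. The Faltings height enters with a minus sign, so only a universal lower bound for it is needed. Finally, the principal part alone bounds $\varphi$ outside $D_{c,v}$, so we never have to express $\varphi$ in terms of $x$ and $y$.

The ingredients have the following sources. Our estimate for the equations is an instance of Bost's slope inequality \cite{Bost}. Measuring adelic subsets of a curve by means of functions with prescribed poles is standard in capacity theory \cite{Rumely}. The archimedean bound for $\varphi$ is Gronwall's area theorem. For modular curves, Runge's method was made explicit by Bilu and Parent \cite{BP} and by Zywina \cite{Zywina}, who also combines the Riemann--Roch theorem with Siegel's lemma.

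We collect the results that we quote on heights and power series in \S\ref{S:background}, and define the discs in \S\ref{S:discs}. The theorem that provides $\varphi$ is stated in \S\ref{S:varphi}, and we deduce Theorem~\ref{T:main} and Corollary~\ref{C:Z} from it in \S\ref{S:main proof}. After studying differentials in \S\ref{S:differentials} and choosing the principal part in \S\ref{S:principal}, we prove that theorem in \S\ref{S:varphi proof}.

\subsection{Notation}

Let $L$ be a number field with set of places $M_L$. For $v\in M_L$, the absolute value $|\cdot|_v$ extends the usual real or $p$-adic absolute value of $\QQ$, and $\CC_v$ is the completion of an algebraic closure of $L_v$. Put $\delta_v:=[L_v:\QQ_v]/[L:\QQ]$. Put $\epsilon_v:=1$ if $v$ is infinite and $\epsilon_v:=0$ if $v$ is finite, so that $\sum_v\delta_v\epsilon_v=1$.

For a nonzero $b\in L^k$, let $|b|_v:=\max_j|b_j|_v$ and $h(b):=\sum_v\delta_v\log|b|_v$. For $\alpha\in L$, $h(\alpha)$ means the height of the vector $(1,\alpha)$. For a subspace $V\subseteq L^k$, let $h_2(V)$ be the height of its vector of Pl\"ucker coordinates, computed with the Euclidean norm at the infinite places. We have $h_2(V)=h_2(V^\perp)$ for the standard bilinear form on $L^k$. None of these heights changes when $L$ is enlarged.

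For $N\in L[X]$, let $\|N\|_v$ be the supremum of $|N(\xi)|_v$ over all $\xi\in\CC_v$ with $|\xi|_v\leq1$.

\section{Background: heights and algebraic power series}\label{S:background}

\subsection{Roots of polynomials}

\begin{lemma}\label{L:root}
If $\alpha$ is a root of a nonzero $N\in L[X]$, then $h(\alpha)\leq\sum_v\delta_v\log\|N\|_v$.
\end{lemma}
\begin{proof}
Enlarge $L$ so that $N=a\prod_i(X-\alpha_i)$ with $\alpha_i\in L$. We have $|a|_v\prod_i\max\{1,|\alpha_i|_v\}\leq\|N\|_v$, by Gauss's lemma if $v$ is finite and by Jensen's formula if $v$ is infinite. The product formula gives $\sum_i h(\alpha_i)\leq\sum_v\delta_v\log\|N\|_v$.
\end{proof}

\begin{lemma}\label{L:singular}
Let $F\in K[X,Y]$ be irreducible over $K$, of degrees $m\geq 1$ in $X$ and $n\geq2$ in $Y$. If $F$ and $\partial F/\partial Y$ both vanish at $(x_0,y_0)\in \Kbar^2$, then
\[
h(x_0)\leq(2n-1)\big(h(F)+\log(n^2(m+1))\big).
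\]
\end{lemma}
\begin{proof}
The resultant $R\in K[X]$ of $F$ and $\partial F/\partial Y$ with respect to $Y$ is nonzero and vanishes at $x_0$. It is the determinant of a Sylvester matrix of size $2n-1$. If $v$ is infinite and $|\xi|_v\leq 1$, then the absolute values of the entries in each row at $X=\xi$ have sum at most $n^2(m+1)|F|_v$. If $v$ is finite, each entry has absolute value at most $|F|_v$. Thus $\|R\|_v\leq\big((n^2(m+1))^{\epsilon_v}|F|_v\big)^{2n-1}$, and we apply Lemma~\ref{L:root}.
\end{proof}

\subsection{Eisenstein's theorem}

Bounds of the following kind were obtained by Dwork and van der Poorten \cite{DvdP} from a theorem of Dwork and Robba \cite{DR}. We use the version for ramified series due to Bilu and Borichev \cite[\S6]{BB}, with the constants rounded up.

\begin{thm}\label{T:Eisenstein}
Let $G\in L[T,Y]$ be separable in $Y$, of degrees $m\geq1$ in $T$ and $n$ in $Y$. Let $1\leq e\leq n$ and let $f=\sum_i a_i\tau^i\in L(\!(\tau)\!)$ satisfy $G(\tau^e,f)=0$. Then there are real numbers $A_v\geq1$, equal to $1$ for almost all $v\in M_L$, such that $|a_i|_v=O(A_v^{i/e})$ as $i\to\infty$ for each $v$, and
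\[
\sum_v\delta_v\log A_v\leq 4n\,h(G)+3n\log(mn)+10n^2.
\]
\end{thm}

\subsection{Siegel's lemma}

We need a form of Siegel's lemma that does not involve a discriminant. Let $V\subseteq L^k$ have dimension $s\geq1$ and take $\varepsilon>0$. Roy and Thunder \cite{RT} showed that $V\otimes_L\Qbar$ has a basis whose heights have sum at most $h_2(V)+\tfrac{1}{2}s(s-1)\log2+\varepsilon$. We will only use the following consequence.

\begin{lemma}\label{L:Siegel}
There is a nonzero $b\in V\otimes_L\Qbar$ with $h(b)\leq h_2(V)/s+s$.
\end{lemma}

\section{Discs around the poles}\label{S:discs}

Keep the setting of the introduction and define
\[
E:=4n\,h(F)+3n\log(mn)+10n^2.
\]
Let $c\in C(\Kbar)$ be a pole of $x$, of order $e$. The completion of $\Kbar(C)$ at $c$ is $\Kbar(\!(\tau)\!)$ for a uniformizer $\tau$ with $x=\tau^{-e}$. This uniformizer is unique up to an $e$-th root of unity. We fix one choice and write $y_c(\tau)$ for the expansion of $y$.

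Let $L$ be a finite extension of $K$ over which $c$ and the coefficients of $y_c$ are defined. All functions and differentials on $C$ that are defined over $L$ then have expansions with coefficients in $L$. For $v\in M_L$, let $r_{c,v}$ be the minimum of $1$ and the $v$-adic radius of convergence of $y_c$. Theorem~\ref{T:Eisenstein}, applied to $G=T^mF(1/T,Y)$, shows that $r_{c,v}>0$, that $r_{c,v}=1$ for almost all $v$, and that
\begin{equation}\label{E:radii}
\sum_v\delta_v\log(1/r_{c,v})\leq E.
\end{equation}

The map $\tau\mapsto(\tau^{-e},y_c(\tau))$ is a nonconstant analytic map from the open disc of radius $r_{c,v}$ to the closure of $F=0$ in $\PP^1\times\PP^1$. The disc is smooth, so this map lifts to the normalization. We obtain an analytic map
\[
\psi_{c,v}\colon\{\tau\in\CC_v:|\tau|_v<r_{c,v}\}\to C(\CC_v)
\]
with $\psi_{c,v}(0)=c$. Let $D_{c,v}$ be its image, which does not depend on the choice of $\tau$. We have
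\begin{equation}\label{E:x large}
1<|x(Q)|_v<\infty\qquad\text{for all }Q\in D_{c,v}-\{c\}.
\end{equation}
If a rational function $\varphi$ is regular away from $c$, then its expansion in $\tau$ converges to $\varphi\circ\psi_{c,v}$ on the punctured disc.

\begin{lemma}\label{L:discs}
The map $\psi_{c,v}$ is injective and unramified. If $c'\neq c$ is another pole of $x$ and $L$ is large enough for both, then $D_{c,v}$ and $D_{c',v}$ are disjoint.
\end{lemma}
\begin{proof}
The map $\psi_{c,v}$ is unramified at $0$ because $\tau$ is a uniformizer at $c$. At $\tau_0\neq0$, the composite $x\circ\psi_{c,v}=\tau^{-e}$ is unramified. Hence $\psi_{c,v}$ is unramified at $\tau_0$, and $x$ is unramified at $\psi_{c,v}(\tau_0)$.

Now let $c'$ be any pole of $x$, possibly equal to $c$, and let $e'$ be its order. Suppose that $Q=\psi_{c,v}(\tau_0)=\psi_{c',v}(\tau_0')$. We must show that $c=c'$ and $\tau_0=\tau_0'$. This is clear if $Q$ is a pole of $x$, so assume that $\tau_0$ and $\tau_0'$ are nonzero. Choose $\sigma_0$ with $\sigma_0^{e'}=\tau_0$. Comparing values of $x$ gives $\tau_0'=\zeta\sigma_0^e$ with $\zeta^{e'}=1$. The maps
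\[
\sigma\mapsto\psi_{c,v}(\sigma^{e'})\qquad\text{and}\qquad\sigma\mapsto\psi_{c',v}(\zeta\sigma^e)
\]
are defined on an open disc about $0$ that contains $\sigma_0$. They agree at $\sigma_0$ and have the same composite with $x$. Since $x$ is injective on a neighborhood of $Q$, they agree near $\sigma_0$. Therefore $y_c(\sigma^{e'})=y_{c'}(\zeta\sigma^e)$ as Laurent series. The two resulting embeddings of the function field in $\CC_v(\!(\sigma)\!)$ coincide, and so $c=c'$.

We now have $e=e'$ and $y_c(\tau)=y_c(\zeta\tau)$. So the expansion of every rational function is invariant under $\tau\mapsto\zeta\tau$. Taking a function with a simple zero at $c$ gives $\zeta=1$, and hence $\tau_0'=\tau_0$.
\end{proof}

\section{The auxiliary function}\label{S:varphi}

The next theorem supplies the function for Runge's method. It is proved in \S\ref{S:varphi proof}.

\begin{thm}\label{T:varphi}
Let $c$ be a pole of $x$. After replacing $L$ by a finite extension, there are a nonconstant $\varphi\in L(C)$ and positive real numbers $\beta_v$, equal to $1$ for almost all $v\in M_L$, with the following properties.
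\begin{enumerate}
\item[(a)] The only pole of $\varphi$ is $c$.
\item[(b)] We have $|\varphi(Q)|_v\leq\beta_v$ for all $v\in M_L$ and all $Q\in C(\CC_v)-D_{c,v}$.
\item[(c)] We have $\sum_v\delta_v\log\beta_v\leq(2g+1)(2E+4)$.
\end{enumerate}
\end{thm}

\section{Proofs of Theorem~\ref{T:main} and Corollary~\ref{C:Z}}\label{S:main proof}

\subsection{Proof of Theorem~\ref{T:main}}

If $\partial F/\partial Y$ vanishes at $(x_0,y_0)$, then Lemma~\ref{L:singular} gives a stronger bound. Otherwise $(x_0,y_0)$ is a smooth point of the plane curve, and it corresponds to a point $P\in C(K)$ with $x(P)=x_0$. Let $L$ be a finite Galois extension of $K$ that is large enough, in the sense of \S\ref{S:discs}, for every pole of $x$.

\begin{lemma}\label{L:missed pole}
There is a pole $c$ of $x$ such that $P\notin D_{c,v}$ for all $v\in M_L$.
\end{lemma}
\begin{proof}
Call a pair $(c,v)$ \emph{close} if $P\in D_{c,v}$. By (\ref{E:x large}) and $x_0\in\OO_{K,S}$, the place in a close pair lies above $S$. By Lemma~\ref{L:discs}, each place belongs to at most one close pair. Since $P$ is defined over $K$, the set of close pairs is stable under $\Gal(L/K)$. This group is transitive on the places above a given place of $K$. So the poles that occur in close pairs form at most $|S|$ orbits, and Runge's condition leaves at least one orbit over.
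\end{proof}

Fix such a pole $c$. The conclusion of the lemma persists when $L$ is enlarged, so we may take $\varphi$ and $\beta_v$ as in Theorem~\ref{T:varphi}. Let $N$ be the norm of the nonzero function $\varphi-\varphi(P)$ from $L(C)$ to $L(x)$. By (a), $N$ is a nonzero polynomial in $x$. For $\xi\in\CC_v$ we have
\[
N(\xi)=\prod_{x(Q)=\xi}\big(\varphi(Q)-\varphi(P)\big),
\]
where the $n$ points $Q$ of the fiber are counted with multiplicity. In particular, $N(x_0)=0$.

If $|\xi|_v\leq1$, then every such $Q$ lies outside $D_{c,v}$ by (\ref{E:x large}). So does $P$, and (b) gives $\|N\|_v\leq(2^{\epsilon_v}\beta_v)^n$. By Lemma~\ref{L:root} and (c),
\begin{align*}
h(x_0)&\leq n\big((2g+1)(2E+4)+\log2\big)\leq(2g+1)\,n\,(2E+5)\\
&=(2g+1)\,n^2\big(8h(F)+6\log m+6\log n+20n+5/n\big).
\end{align*}
The theorem follows because $6\log n+5/n\leq4n$ for $n\geq2$.

\subsection{Proof of Corollary~\ref{C:Z}}

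Let $F_d$ be the homogeneous part of $F$ of degree $d$, and choose an integer $0\leq j\leq d$ with $F_d(j,1)\neq0$. Define $F'(X,Y):=F(X+jY,Y)$. Its coefficients have absolute value at most $H':=(d+1)^{d+1}H$, and
\[
F'=aY^d+\sum_{i=1}^d a_i(X)Y^{d-i}
\]
with $a$ a nonzero integer and $\deg a_i\leq i$. The function $y$ is integral over $\QQ[x']$, where $x':=x-jy$. So the poles of $x'$ are exactly the points at infinity, and Runge's condition holds for $(F',\QQ,\{\infty\})$.

Put $M:=\max\{1,|x_0-jy_0|\}$ and $\Lambda:=\log H'+3d+\log d$. Theorem~\ref{T:main} gives $\log M\leq8(2g+1)d^2\Lambda$. We have $|a_i(x_0-jy_0)|\leq(i+1)H'M^i\leq(2H'M)^i$, and hence $|y_0|\leq4H'M$ and $|x_0|\leq4(d+1)H'M$. Since $\log(4(d+1)H')\leq\Lambda$, we obtain
\[
\log\max\{1,|x_0|,|y_0|\}\leq9(2g+1)d^2\Lambda.
\]
Part (i) now follows from $\Lambda\leq\log H+5d\log(2d)$ and $2g+1\leq(d-1)(d-2)+1\leq d^2$.

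For (ii), take
\[
F:=X^{d-1}(Y-HX)-Y^{d-1}.
\]
This is a sum of two coprime forms of consecutive degrees, so it is absolutely irreducible. With $u:=y/x$, we have $x=u^{d-1}/(u-H)$ and $y=u^d/(u-H)$. Thus $g=0$, and the points at infinity are the two rational points $u=H$ and $u=\infty$. The value $u=H+H^{d-1}$ gives the integer solution
\[
x_0=(1+H^{d-2})^{d-1},\qquad y_0=H(1+H^{d-2})^d,
\]
and $y_0>H^{1+d(d-2)}=H^{(d-1)^2}$.

\section{Expansions of regular differentials}\label{S:differentials}

For the rest of the paper, fix a pole $c$ of $x$ and abbreviate $r_{c,v}$ and $\psi_{c,v}$ to $r_v$ and $\psi_v$. In this section we assume that $g\geq1$.

\subsection{The Faltings height}

Enlarge $L$ so that the minimal regular model $\calC$ of $C$ over $\OO_L$ is semistable. Put $\Omega:=H^0(C_L,\Omega^1)$. For each $v\in M_L$, we define a norm $\|\cdot\|_v$ on $\Omega\otimes_L\CC_v$. If $v$ is finite, it is the norm given by the lattice $H^0(\calC,\omega_{\calC/\OO_L})$. If $v$ is infinite, it is the hermitian norm with $\|\omega\|_v^2=\frac{i}{2}\int_{C(\CC_v)}\omega\wedge\overline\omega$. These induce norms on the top exterior power. The \defi{Faltings height} of $C$ is
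\begin{equation}\label{E:Faltings}
\hFal(C)=-\sum_v\delta_v\log\|\omega_1\wedge\cdots\wedge\omega_g\|_v,
\end{equation}
where $\omega_1,\ldots,\omega_g$ is any basis of $\Omega$. A theorem of Bost states that
\begin{equation}\label{E:Bost}
\hFal(C)\geq-g\log(2\pi);
\end{equation}
see the appendix of \cite{GR}, or \cite[Lemma~2.4.4]{Javanpeykar} for this normalization.

\subsection{Bounding coefficients}

For $\omega\in\Omega\otimes_L\CC_v$, write its expansion at $c$ as
\[
\omega=\sum_{j\geq1}u_j(\omega)\,\tau^{j-1}\,d\tau.
\]

\begin{lemma}\label{L:Cauchy}
Take any $v\in M_L$ and $\omega\in\Omega\otimes_L\CC_v$.
\begin{enumerate}
\item[(i)] If $v$ is infinite, then $\pi\sum_{j\geq1}|u_j(\omega)|_v^2\,r_v^{2j}/j\leq\|\omega\|_v^2$.
\item[(ii)] If $v$ is finite, then $|u_j(\omega)|_v\,r_v^j\leq\|\omega\|_v$ for all $j\geq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{L:discs}, $\psi_v$ is an open immersion. The left side of (i) is the integral of $\frac i2\,\omega\wedge\overline\omega$ over $D_{c,v}$, which proves (i).

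Let $v$ be finite. Since $\calC$ is regular and $c\in C(L)$, the point $c$ reduces to a smooth point of the special fiber. Its residue class $D'$ is an open unit disc, with a coordinate $z$ that is a local equation on $\calC$ for the section through $c$.

We claim that $D_{c,v}\subseteq D'$. Consider the skeleton $\Gamma$ of $\calC$ in the Berkovich analytification of $C$ over $\CC_v$. As $g\geq1$ and $\calC$ is minimal, every vertex of $\Gamma$ of genus $0$ has valence at least $2$. So $\Gamma$ is, as a set, the minimal skeleton. This consists of the points that have no neighborhood isomorphic to a disc; see \cite[Theorem~4.22]{BPR}. The image of the Berkovich open disc under $\psi_v$ is therefore disjoint from $\Gamma$. This image is connected and contains $c$, and $D'$ is the connected component of $c$ in the complement of $\Gamma$. The claim follows.

Thus $z\circ\psi_v=\sum_{i\geq1}z_i\tau^i$ is bounded by $1$ on the disc of radius $r_v$, and so $|z_i|_vr_v^i\leq1$ for all $i$. After scaling a nonzero $\omega$ so that $\|\omega\|_v=1$, we have $\omega=U(z)\,dz$ for a power series $U$ whose coefficients have absolute value at most $1$. Hence
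\[
\sum_{j\geq1}u_j(\omega)\tau^j=U\Big(\sum_{i\geq1}z_i\tau^i\Big)\cdot\sum_{i\geq1}iz_i\tau^i,
\]
and the ultrametric inequality gives (ii).
\end{proof}

\section{A principal part of small height}\label{S:principal}

We again allow any $g\geq0$. Set $k:=2g+1$.

\begin{lemma}\label{L:principal}
After replacing $L$ by a finite extension, there are a nonzero $b=(b_1,\ldots,b_k)\in L^k$ with $h(b)\leq k(E+2)$ and a function $\varphi\in L(C)$, regular away from $c$, whose expansion at $c$ has the form
\begin{equation}\label{E:expansion}
\varphi=\sum_{j=1}^kb_j\tau^{-j}+\sum_{j\geq1}a_j\tau^j.
\end{equation}
\end{lemma}
\begin{proof}
By Serre duality, $\sum_{j=1}^kb_j\tau^{-j}$ is the principal part of a function regular away from $c$ if and only if its product with each regular differential has residue $0$ at $c$. This is the condition
\begin{equation}\label{E:system}
\sum_{j=1}^kb_j\,u_j(\omega)=0\qquad\text{for all }\omega\in H^0(C_L,\Omega^1).
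\end{equation}
Subtracting a constant then puts the function in the form (\ref{E:expansion}). So it suffices to find a nonzero solution of (\ref{E:system}) of small height. If $g=0$, then $k=1$ and we take $b=(1)$.

Suppose that $g\geq1$, and consider the map
\[
J\colon\Omega\to L^k,\qquad\omega\mapsto(u_1(\omega),\ldots,u_k(\omega)).
\]
It is injective because a nonzero regular differential has only $2g-2$ zeros. So the space $V=J(\Omega)^\perp$ of solutions of (\ref{E:system}) has dimension $g+1$.

Give $\CC_v^k$ the Euclidean norm if $v$ is infinite and the maximum norm if $v$ is finite. By Lemma~\ref{L:Cauchy} and $r_v\leq1$, the operator norm of $J$ at $v$ is at most $(k/\pi)^{\epsilon_v/2}r_v^{-k}$. Hence, for a basis $\omega_1,\ldots,\omega_g$ of $\Omega$,
\[
\|J\omega_1\wedge\cdots\wedge J\omega_g\|_v\leq\big((k/\pi)^{\epsilon_v/2}r_v^{-k}\big)^g\,\|\omega_1\wedge\cdots\wedge\omega_g\|_v.
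\]
Take logarithms and sum over $v$ with the weights $\delta_v$. Using (\ref{E:radii}), (\ref{E:Faltings}) and (\ref{E:Bost}), we find that
\[
h_2(V)=h_2(J(\Omega))\leq g\big(kE+\tfrac12\log(k/\pi)\big)-\hFal(C)\leq g\big(kE+\log(2\sqrt{\pi k})\big).
\]
Lemma~\ref{L:Siegel} now gives a nonzero solution $b$, defined over a finite extension of $L$, with
\[
h(b)\leq kE+\log(2\sqrt{\pi k})+g+1.
\]
This is at most $kE+2k$, since $k\geq3$ implies $\log(2\sqrt{\pi k})\leq k$.
\end{proof}

\section{Proof of Theorem~\ref{T:varphi}}\label{S:varphi proof}

Take $b$ and $\varphi$ as in Lemma~\ref{L:principal}. Since $b\neq0$, the function $\varphi$ is nonconstant and (a) holds. For $v\in M_L$, define
\[
B_v:=|b|_v\,r_v^{-k}\qquad\text{and}\qquad\beta_v:=4^{k\epsilon_v}B_v.
\]
Then $\beta_v=1$ for almost all $v$. By (\ref{E:radii}) and Lemma~\ref{L:principal},
\[
\sum_v\delta_v\log\beta_v\leq k\log4+h(b)+kE\leq k(2E+4),
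\]
which is (c). The two lemmas below prove (b). Both use that $|b_j|_v\,r_v^{-j}\leq B_v$ for $1\leq j\leq k$.

\begin{lemma}
If $v$ is finite, then $|\varphi(Q)|_v\leq B_v$ for all $Q\in C(\CC_v)-D_{c,v}$.
\end{lemma}
\begin{proof}
Take any $a\in\CC_v$ with $|a|_v>B_v$. It suffices to show that every zero of $\varphi-a$ lies in $D_{c,v}$. Let $k_0$ be the order of the pole of $\varphi$ at $c$, so that $\varphi-a$ has exactly $k_0$ zeros on $C$ counted with multiplicity.

Choose $\rho\in|\CC_v^\times|_v$ with $\rho<r_v$ and with $|a|_v>|b_j|_v\,\rho^{-j}$ for all $j$. The power series $\tau^{k_0}(\varphi-a)$ converges for $|\tau|_v\leq\rho$ and has nonzero constant term. By (\ref{E:expansion}), its term of degree $k_0$ is $-a\tau^{k_0}$. On $|\tau|_v=\rho$, this term is strictly larger than each term of lower degree. By the Weierstrass preparation theorem, the series has at least $k_0$ zeros in $0<|\tau|_v\leq\rho$, counted with multiplicity. The map $\psi_v$ is injective and unramified, so these give all $k_0$ zeros of $\varphi-a$ on $C$.
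\end{proof}

\begin{lemma}
If $v$ is infinite, then $|\varphi(Q)|_v\leq4^kB_v$ for all $Q\in C(\CC_v)-D_{c,v}$.
\end{lemma}
\begin{proof}
For $0<\rho<r_v$, let $W_\rho$ be the complement of $\psi_v(\{|\tau|_v<\rho\})$ in $C(\CC_v)$. By Lemma~\ref{L:discs}, it is a compact Riemann surface whose boundary is the image of the circle $|\tau|_v=\rho$. The function $\varphi$ is holomorphic on $W_\rho$, and Stokes' theorem gives
\[
0\leq\frac i2\int_{W_\rho}d\varphi\wedge d\overline\varphi=\pi\sum_{j=1}^kj\,|b_j|_v^2\,\rho^{-2j}-\pi\sum_{j\geq1}j\,|a_j|_v^2\,\rho^{2j}.
\]
Letting $\rho$ tend to $r_v$, we obtain $\sum_{j\geq1}j\,|a_j|_v^2\,r_v^{2j}\leq k^2B_v^2$. In particular, $|a_j|_v\,r_v^j\leq kB_v$ for all $j\geq1$. On the circle $|\tau|_v=r_v/2$, the expansion (\ref{E:expansion}) therefore gives
\[
|\varphi|_v\leq B_v\sum_{j=1}^k2^j+kB_v\sum_{j\geq1}2^{-j}=(2^{k+1}-2+k)B_v\leq4^kB_v.
\]
By the maximum principle, the same bound holds on $W_{r_v/2}$, which contains $C(\CC_v)-D_{c,v}$.
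\end{proof}

\end{document}
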